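\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand\bC{\mathbb{C}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}

\begin{document}

\title[A short proof for SPDEs with non-local operators]
{A short proof of maximal $L_p$-regularity for SPDEs with space-time non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Park and Ryu proved unique solvability and maximal regularity in Sobolev spaces for
$$
\partial_t^\alpha u=\phi(\Delta)u+f(u)+\partial_t^\beta\sum_{k=1}^\infty\int_0^t g^k(u)\,dw^k_s ,
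$$
where $\alpha\in(0,1)$, $\beta<\alpha+1/2$ and $\phi$ is any Bernstein function. We give a short proof of their theorem. The stochastic and the deterministic estimates both follow from one inequality, which we derive from Mihlin's theorem, the chain rule and H\"older's inequality. The proof uses no heat kernel bounds, sharp or maximal functions, $H^\infty$-calculus or $R$-boundedness.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the equation
\begin{equation}\label{main}
\partial_t^\alpha u=\phi(\Delta)u+f(u)+\partial_t^\beta\sum_{k=1}^\infty\int_0^t g^k(u)\,dw^k_s,
\quad t\in(0,T],\ x\in\bR^d;\quad u(0,\cdot)=0,
\end{equation}
driven by independent Wiener processes $w^k$. It is non-local in both variables. The Caputo derivative $\partial_t^\alpha$ models trapping and memory (see \cite{CKK}), while $\phi(\Delta)$, the generator of a subordinate Brownian motion, models jumps.

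Our goal is a simple proof of the main theorem of Kim, Park and Ryu \cite[Theorem 2.12]{KPR}. It states that for $p\ge2$ equation \eqref{main} has exactly one solution, and that this solution has the maximal regularity allowed by $f(0)$ and $g(0)$. The theorem is reproduced below as Theorem \ref{thm:main}.

Earlier work reaches such estimates in two ways. Krylov \cite{Kr94,Kr99} proved a parabolic Littlewood--Paley inequality for the heat semigroup. His method, in the form that bounds a sharp function by a maximal function, was extended to $\phi(\Delta)$ in \cite{KKK}, to time-fractional equations in \cite{KKL}, and to further classes of operators in, for example, \cite{JK}. For \eqref{main} it is carried out in \cite[Section 3.1]{KPR}, where it needs pointwise kernel bounds and a lower scaling condition on $\phi$.

The second method is due to van Neerven, Veraar and Weis \cite{NVW1}. It combines the $H^\infty$-calculus with the $R$-boundedness of stochastic convolutions, which is obtained by duality from a maximal inequality; see also \cite{NVW3} and, for the present state of this theory, \cite{LNVW}. Desch and Londen \cite{DL} developed the $H^\infty$ method for integral equations. The shortest earlier proof of Theorem \ref{thm:main} known to us is the second one in \cite{KPR}. It verifies that $-\phi(\Delta)$ has a bounded $H^\infty$-calculus, and then quotes \cite[Theorem 3.1]{DL} for the stochastic term and \cite[Theorem 8.7]{Pr} for the deterministic term. The cases $\beta>1/2$, $\beta=1/2$ and $\beta<1/2$ have separate arguments, and the non-linear equation is solved by iteration and a fractional Gronwall lemma.

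We quote no maximal regularity theorem. The proof has three steps.
\begin{enumerate}
\item A parabolic square function is bounded by two ordinary ones (Theorem \ref{thm:LP}). This takes one application of the chain rule and one of H\"older's inequality (Lemma \ref{lem:mono}).
\item That inequality controls the stochastic term for all $\beta$ at once. After the kernel is written as a product, it controls the deterministic term as well.
\item The bounds are uniform with respect to a weight $e^{-\mu t}$, so the non-linear equation is solved by a single contraction on $[0,T]$.
\end{enumerate}

The closest earlier work is \cite{NVW1}. From it we take the plan of reducing to ordinary square functions, and of writing a kernel as the integral of its derivative. Lemma \ref{lem:mono} is a continuous form of the inequality for sums of averages proved in \cite[Section 3]{NVW1} with the maximal function. Our proof of it adapts the classical argument for Hardy's inequality and for Garsia's lemma \cite{Ga}. It exploits the fact that the time and space exponents in \cite{KPR} are equal, whereas \cite{NVW1} allows them to differ. Pairing two square functions is a standard device \cite{CDMY}. Exponential weights go back to Bielecki \cite{Bi}, and a norm with a large lower order term is used for contraction in \cite{NVW2}.

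Section \ref{sec:main} sets up the spaces and states the theorem. Section \ref{sec:apriori} contains the a priori estimate, and Section \ref{sec:proof} completes the proof. Two routine computations are placed in Appendix \ref{app}.

We close with notation. We write $L_q=L_q(\bR^d)$ and $L_q(H)=L_q(\bR^d;H)$, $q'=q/(q-1)$, and $(u,v)=\int uv\,dx$. The norm of $\bC$ or $l_2$ is $|\cdot|$. The Fourier transform is $\cF v=\hat v$, the Schwartz class is $\cS$, and
$$
\cS_0:=\{\varphi\in\cS:\hat\varphi\in C_c^\infty(\bR^d\setminus\{0\})\}.
$$
Apart from the stochastic Fubini theorem, Hankel's formula for $1/\Gamma$ and basic analysis, we use two textbook results.

\smallskip\noindent
\emph{Mihlin's theorem} \cite[Theorem 6.1.6]{BL}. Let $H_0,H_1$ be separable Hilbert spaces and $1<q<\infty$. Suppose $m\in C^d(\bR^d\setminus\{0\};\cL(H_0,H_1))$ and $|\xi|^{|\sigma|}\|D^\sigma m(\xi)\|\le M$ for $|\sigma|\le d$. Then $v\mapsto\cF^{-1}(m\hat v)$ maps $L_q(H_0)$ to $L_q(H_1)$ with norm at most $C(d,q)M$.

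\smallskip\noindent
\emph{The Burkholder--Davis--Gundy (BDG) inequality} \cite[Chapter 4]{DZ}. For $p\ge2$ and predictable $l_2$-valued $\eta$,
$$
\bE\Big|\sum_k\int_0^t\eta^k\,dw^k_s\Big|^p\le C(p)\,\bE\Big(\int_0^t|\eta|^2ds\Big)^{p/2}.
$$

\section{Main result}\label{sec:main}

For $\nu>0$ the fractional integral is
$$
I^\nu h(t):=\frac1{\Gamma(\nu)}\int_0^t(t-s)^{\nu-1}h(s)\,ds ,
$$
and $I^0h:=h$. Recall that $I^\nu I^{\nu'}=I^{\nu+\nu'}$. We put $\partial_t^\nu h:=\frac{d}{dt}I^{1-\nu}(h-h(0))$ for $0<\nu<1$, and $\partial_t^\nu:=I^{-\nu}$ for $\nu\le0$.

Let $\phi$ be a Bernstein function:
$$
\phi(\lambda)=b_0\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mathfrak m(dt),\qquad b_0\ge0,\quad\int(1\wedge t)\,\mathfrak m(dt)<\infty .
$$
The operator $\phi(\Delta)$ has symbol $-\phi(|\xi|^2)$. Set
$$
A:=1-\phi(\Delta),\qquad a(\xi):=1+\phi(|\xi|^2),\qquad F(A)v:=\cF^{-1}\big(F(a)\hat v\big).
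$$
If $F$ is a smooth scalar function on $[1,\infty)$, then $F(A)$ maps $\cS_0$ into itself. The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:mult}
Let $1<q<\infty$.

(i) If $F\in C^d([1,\infty);\cL(H_0,H_1))$ and $\lambda^n\|F^{(n)}(\lambda)\|\le M$ for $0\le n\le d$, then $F(A)$ maps $L_q(H_0)$ to $L_q(H_1)$ with norm at most $C(d,q)M$.

(ii) $\cS_0$ is dense in $L_q$, and $A^\nu\cS\subset L_q$ for every $\nu\in\bR$.

(iii) For each $\varphi\in\cS_0$ there is $\Lambda$ such that $\|A^n\varphi\|_{L_q}\le\Lambda^n\|\varphi\|_{L_q}$ for all $n\ge0$. This also holds for $q=\infty$.
\end{lem}

Fix $p\ge2$ and $T\in(0,\infty)$. The space $H_p^{\phi,\gamma}$ is the completion of $\cS$ in the norm $\|A^{\gamma/2}u\|_{L_p}$. Its elements act on $\varphi\in\cS$ by $(u,\varphi):=(A^{\gamma/2}u,A^{-\gamma/2}\varphi)$. By Lemma \ref{lem:mult}, $A^{\gamma/2}$ is an isometry of $H_p^{\phi,\gamma}$ onto $L_p$, and for $\nu\ge0$ the embedding $H_p^{\phi,\gamma+\nu}\subset H_p^{\phi,\gamma}$ has norm at most $C(d,p,\nu)$. The same holds for the $l_2$-valued spaces $H_p^{\phi,\gamma}(l_2)$.

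Let $w^1,w^2,\dots$ be independent Wiener processes relative to a complete filtration on $(\Omega,\mathscr F,\mathbb P)$, with predictable $\sigma$-field $\mathcal P$. Put
$$
\bH_p^{\phi,\gamma}(T):=L_p(\Omega\times[0,T],\mathcal P;H_p^{\phi,\gamma}),\qquad
\bH_p^{\phi,\gamma}(T,l_2):=L_p(\Omega\times[0,T],\mathcal P;H_p^{\phi,\gamma}(l_2)).
$$
On either space we use the equivalent norms
$$
\|u\|_{\gamma,\mu}:=\Big(\bE\int_0^T\!\!\int_{\bR^d}|e^{-\mu t}A^{\gamma/2}u(t,x)|^p\,dx\,dt\Big)^{1/p},\qquad\mu\ge0 .
$$
A process is called \emph{simple} if it is a finite sum $\sum_i\eta_i(\omega,t)\varphi_i(x)$, where $\varphi_i\in\cS_0$ and the $\eta_i$ are bounded and predictable, with values in $\bC$ or $l_2$. Simple processes are dense in all these spaces, by Lemma \ref{lem:mult}(ii).

From now on $\alpha\in(0,1)$, $\beta<\alpha+1/2$ and $\kappa\in(0,1)$, and
$$
b:=1+\alpha-\beta>\frac12,\qquad c_0:=\frac{(2\beta-1)^+}{\alpha}+\kappa1_{\beta=1/2}\in[0,2).
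$$
We use the notion of solution of \cite{KPR}.

\begin{defn}\label{def:sol}
Let $u,f\in\bH_p^{\phi,\gamma}(T)$ and $g\in\bH_p^{\phi,\gamma}(T,l_2)$. The equation $\partial_t^\alpha u=f+\partial_t^\beta\sum_k\int_0^tg^kdw^k_s$, $u(0,\cdot)=0$, holds \emph{in the sense of distributions} if for each $\varphi\in\cS$
\begin{equation}\label{weak}
(u,\varphi)=I^\alpha(f,\varphi)+\partial_t^{\beta-\alpha}\sum_k\int_0^t(g^k(s),\varphi)\,dw^k_s\qquad\text{a.e. on }\Omega\times[0,T].
\end{equation}
\end{defn}

To rewrite \eqref{weak}, define for $\nu>1/2$
$$
J^\nu\eta(t):=\frac1{\Gamma(\nu)}\sum_k\int_0^t(t-s)^{\nu-1}\eta^k(s)\,dw^k_s .
$$
For bounded predictable $\eta$ this process is adapted and mean-square continuous, and we take a predictable modification. This defines $J^\nu g$ for simple $g$. The stochastic Fubini theorem and the beta integral give
\begin{equation}\label{IJ}
I^{\nu'}J^\nu=J^{\nu+\nu'},\qquad\nu'\ge0 .
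\end{equation}

\begin{lem}\label{lem:int}
(i) $J^b$ extends to a bounded map from $\bH_p^{\phi,\gamma}(T,l_2)$ to $\bH_p^{\phi,\gamma}(T)$, and for $\mu,\nu>0$
\begin{equation}\label{young}
\|I^\nu f\|_{\gamma,\mu}\le\mu^{-\nu}\|f\|_{\gamma,\mu},\qquad
\|J^bg\|_{\gamma,\mu}\le C(b,p)\,\mu^{1/2-b}\|g\|_{\gamma,\mu}.
\end{equation}

(ii) Condition \eqref{weak} holds for all $\varphi\in\cS$ if and only if $u=I^\alpha f+J^bg$.
\end{lem}

\begin{proof}
(i) Since $A^{\gamma/2}$ commutes with $I^\nu$ and $J^b$, we may take $\gamma=0$. The first bound is Young's inequality in $L_p(0,T)$ with the kernel $e^{-\mu r}r^{\nu-1}/\Gamma(\nu)$. For the second, let $g$ be simple. Apply BDG at each $(t,x)$, and then Young's inequality in $L_{p/2}(0,T)$ with the kernel $e^{-2\mu r}r^{2b-2}$, whose integral is $C\mu^{1-2b}$.

(ii) Let $\eta=(g,\varphi)$. The series in \eqref{weak} is $J^1\eta$, and \eqref{IJ} holds for this $\eta$ by continuity. If $\beta\le\alpha$, then $\partial_t^{\beta-\alpha}J^1\eta=I^{b-1}J^1\eta=J^b\eta$. If $\beta>\alpha$, then
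$$
\partial_t^{\beta-\alpha}J^1\eta=\tfrac d{dt}I^bJ^1\eta=\tfrac d{dt}I^1J^b\eta=J^b\eta .
$$
So \eqref{weak} says that $(u-I^\alpha f-J^bg,\varphi)=0$ a.e. Countably many $\varphi\in\cS_0$ separate the points of $H_p^{\phi,\gamma}$, and the claim follows.
\end{proof}

The non-linear terms may depend on $(\omega,t,x,u)$.

\begin{assumption}\label{asm}
(i) If $u\in\bH_p^{\phi,\gamma+2}(T)$, then $f(u)\in\bH_p^{\phi,\gamma}(T)$ and $g(u)\in\bH_p^{\phi,\gamma+c_0}(T,l_2)$.

(ii) To each $\varepsilon>0$ there corresponds $N(\varepsilon)$ such that, for all $\omega,t$ and $u,v\in H_p^{\phi,\gamma+2}$,
\begin{multline*}
\|f(t,u)-f(t,v)\|_{H_p^{\phi,\gamma}}+\|g(t,u)-g(t,v)\|_{H_p^{\phi,\gamma+c_0}(l_2)}\\
\le\varepsilon\|u-v\|_{H_p^{\phi,\gamma+2}}+N(\varepsilon)\|u-v\|_{H_p^{\phi,\gamma}} .
\end{multline*}
\end{assumption}

\begin{thm}[{\cite[Theorem 2.12]{KPR}}]\label{thm:main}
Let $\phi$ be a Bernstein function, $\alpha\in(0,1)$, $\beta<\alpha+1/2$, $p\ge2$, $\gamma\in\bR$ and $T\in(0,\infty)$. Under Assumption \ref{asm}, exactly one $u\in\bH_p^{\phi,\gamma+2}(T)$ satisfies \eqref{main} in the sense of distributions. Moreover,
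\begin{equation}\label{est}
\|u\|_{\bH_p^{\phi,\gamma+2}(T)}\le C\Big(\|f(0)\|_{\bH_p^{\phi,\gamma}(T)}+\|g(0)\|_{\bH_p^{\phi,\gamma+c_0}(T,l_2)}\Big),
\end{equation}
where $C$ depends only on $\alpha,\beta,\kappa,d,p,T$ and the function $N(\cdot)$.
\end{thm}

\begin{rem}
Our constant does not depend on $\phi$ or $\gamma$. Its dependence on $N(\cdot)$ is left implicit in \cite{KPR}. That dependence cannot be removed, as one sees from $f(u)=Nu+f_0$, $g=0$ with $N\to\infty$.
\end{rem}

\begin{rem}
The application to space-time white noise in \cite[Section 5]{KPR} consists of checking Assumption \ref{asm} for a particular $g$. It uses only the statement of Theorem \ref{thm:main}, and we do not repeat it.
\end{rem}

\section{A priori estimate for the linear equation}\label{sec:apriori}

In this section we solve
\begin{equation}\label{lin}
u=I^\alpha(f-Au)+J^bg
\end{equation}
for simple data and estimate $Au$.

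\subsection{A parabolic Littlewood--Paley inequality}

For a smooth function $K:(0,\infty)\times[1,\infty)\to\bR$ let
$$
[K]:=\max_{j\le1,\ n\le d+1}\ \sup_{\lambda\ge1}\Big(\int_0^\infty\big|r^j\lambda^n\partial_r^j\partial_\lambda^nK(r,\lambda)\big|^2dr\Big)^{1/2},
$$
and put
$$
\cT_Kg(t,x):=\Big(\int_0^t|K(t-s,A)g(s)(x)|^2ds\Big)^{1/2}.
$$

\begin{thm}\label{thm:LP}
Let $p\ge2$ and $[K]<\infty$. For every non-random simple $g$, scalar or $l_2$-valued,
$$
\|\cT_Kg\|_{L_p((0,T)\times\bR^d)}\le C(d,p)\,[K]\,\big\||g|\big\|_{L_p((0,T)\times\bR^d)} .
$$
\end{thm}

We shall compare $\cT_K$ with the ordinary square functions
$$
G_j^Kv(x):=\Big(\int_0^\infty|r^j\partial_r^jK(r,A)v(x)|^2dr\Big)^{1/2},\qquad j=0,1 .
$$
Apply Lemma \ref{lem:mult}(i) with $H_0=\bC$ or $l_2$, $H_1=L_2((0,\infty);H_0)$ and $F(\lambda)h=\big(r^j\partial_r^jK(r,\lambda)h\big)_{r>0}$. The bounds on $d+1$ derivatives show, by Minkowski's inequality, that $F$ is of class $C^d$. We obtain
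\begin{equation}\label{sq}
\|G_j^Kv\|_{L_q}\le C(d,q)\,[K]\,\|v\|_{L_q(H_0)},\qquad1<q<\infty .
\end{equation}
The comparison rests on the following lemma.

\begin{lem}\label{lem:mono}
Let $y(r,s)\ge0$ be measurable on $(0,\infty)\times(0,T)$ and non-increasing in $r$. Set
$$
Y(t):=\int_0^ty(t-s,s)\,ds,\qquad Z(s):=\int_0^\infty y(r,s)\,dr .
$$
Then $\|Y\|_{L_q(0,T)}\le q\|Z\|_{L_q(0,T)}$ for $1\le q<\infty$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $y$, and hence $Y$, is bounded. For $\tau<s<t$ we have $y(t-\tau,\tau)\le y(s-\tau,\tau)$. The chain rule therefore gives
$$
Y(t)^q=q\int_0^t\Big(\int_0^sy(t-\tau,\tau)\,d\tau\Big)^{q-1}y(t-s,s)\,ds\le q\int_0^tY(s)^{q-1}y(t-s,s)\,ds .
$$
Integrating in $t$ and using H\"older's inequality,
$$
\|Y\|_{L_q}^q\le q\int_0^TY(s)^{q-1}Z(s)\,ds\le q\|Y\|_{L_q}^{q-1}\|Z\|_{L_q}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LP}]
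Fix $x$, and let
$$
U(r,s):=K(r,A)g(s)(x),\qquad y(r,s):=2\int_r^\infty|U(\rho,s)|\,|\partial_\rho U(\rho,s)|\,d\rho .
$$
The function $U(\cdot,s)$ is smooth, and it is square integrable because $[K]<\infty$ and $\hat g(s)$ is integrable. Thus $\liminf_{r\to\infty}|U(r,s)|=0$, and so $|U(r,s)|^2\le y(r,s)$. In the notation of Lemma \ref{lem:mono}, this gives $\cT_Kg(t,x)^2\le Y(t)$. Also, by Fubini's theorem and the Cauchy--Schwarz inequality,
$$
Z(s)=2\int_0^\infty|U(r,s)|\,|r\partial_rU(r,s)|\,dr\le2\,G_0^Kg(s)(x)\;G_1^Kg(s)(x).
$$
Use Lemma \ref{lem:mono} with $q=p/2$ and integrate in $x$. With all norms taken over $(0,T)\times\bR^d$, we get
$$
\|\cT_Kg\|_{L_p}^2\le p\,\|G_0^Kg\cdot G_1^Kg\|_{L_{p/2}}\le p\,\|G_0^Kg\|_{L_p}\|G_1^Kg\|_{L_p}.
$$
Now apply \eqref{sq} at each time $s$.
\end{proof}

\subsection{The estimate for simple data}

For $c\in\bR$ consider the Mittag-Leffler function
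$$
\psi_c(z):=E_{\alpha,c}(-z)=\sum_{n=0}^\infty\frac{(-z)^n}{\Gamma(n\alpha+c)} .
$$
Let $\Psi$ be the linear space of smooth $\psi:[0,\infty)\to\bR$ such that $(1+z)^{n+1}\psi^{(n)}(z)$ is bounded for every $n\ge0$. The next fact is classical (cf.\ \cite[Chapter 1]{Po}), and a proof is included in Appendix \ref{app}.

\begin{lem}\label{lem:ML}
$\psi_c\in\Psi$ for every $c\in\bR$.
\end{lem}

Since $1/\Gamma(0)=0$, the series gives $z\psi_\alpha(z)=-\psi_0(z)$. Hence $(1+z)\psi_\alpha\in\Psi$ as well. Writing $z=\lambda r^\alpha$, define for $\mu\ge1$
\begin{align*}
P(r,\lambda)&:=e^{-\mu r}\lambda^{1/2}r^{(\alpha-1)/2}(1+z)\psi_\alpha(z),\\
Q(r,\lambda)&:=\lambda^{1/2}r^{(\alpha-1)/2}(1+z)^{-1},\\
R(r,\lambda)&:=e^{-\mu r}\lambda^{1-c_0/2}r^{\alpha-\beta}\psi_b(z).
\end{align*}

\begin{lem}\label{lem:ker}
$[P]+[Q]+[R]\le C(\alpha,\beta,\kappa,d)$ for all $\mu\ge1$.
\end{lem}

\begin{proof}
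Each kernel has the form $K=e^{-\mu'r}\lambda^\theta r^\nu\psi(z)$ with $\psi\in\Psi$ and $\mu'\in\{0,\mu\}$. Applied to $\lambda^\theta r^\nu\psi(z)$, the operators $\lambda\partial_\lambda$ and $r\partial_r$ replace $\psi$ by $\theta\psi+z\psi'$ and $\nu\psi+\alpha z\psi'$, which are again in $\Psi$. Moreover, $\lambda^n\partial_\lambda^n$ is a polynomial in $\lambda\partial_\lambda$, and $(1+\mu'r)e^{-\mu'r}\le2e^{-\mu'r/2}$. Therefore
$$
[K]^2\le C\sup_{\lambda\ge1}\int_0^\infty e^{-\mu'r}\frac{\lambda^{2\theta}r^{2\nu}}{(1+z)^2}\,dr .
$$
For $P$ and $Q$ the integral is at most $\alpha^{-1}\int_0^\infty(1+z)^{-2}dz$. For $R$ it is at most
$$
\int_0^\infty e^{-r}r^{\alpha c_0-2\beta}\frac{z^{2-c_0}}{(1+z)^2}\,dr .
$$
If $\beta>1/2$, then $\alpha c_0-2\beta=-1$ and $0<c_0<2$, so this is at most $\alpha^{-1}\int_0^\infty z^{1-c_0}(1+z)^{-2}dz<\infty$. If $\beta\le1/2$, then $\alpha c_0-2\beta>-1$ and the fraction is at most $1$, so it is at most $\Gamma(1+\alpha c_0-2\beta)$.
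\end{proof}

\begin{thm}\label{thm:apriori}
For simple $f$ and $g$, equation \eqref{lin} has a solution $u\in\bH_p^{\phi,2}(T)$ that depends linearly on $(f,g)$ and satisfies
\begin{equation}\label{apriori}
\|u\|_{2,\mu}\le C(\alpha,\beta,\kappa,d,p)\big(\|f\|_{0,\mu}+\|g\|_{c_0,\mu}\big)\qquad\text{for all }\mu\ge1 .
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1 (construction).} Put
$$
u:=\sum_{n=0}^\infty(-1)^nI^{n\alpha}A^n(I^\alpha f+J^bg).
$$
The data involve finitely many $\varphi_i\in\cS_0$. By Lemma \ref{lem:mult}(iii) and \eqref{young}, the $n$-th term has $\|\cdot\|_{2,\mu_0}$-norm $O(\Lambda^n\mu_0^{-n\alpha})$ for some $\Lambda$ and any $\mu_0>0$. Taking $\mu_0$ large, we see that the series converges in $\bH_p^{\phi,2}(T)$. Its sum solves \eqref{lin}.

By \eqref{IJ}, the $n$-th term equals $(-A)^n(I^{n\alpha+\alpha}f+J^{n\alpha+b}g)$. By Lemma \ref{lem:mult}(iii), for $\varphi\in\cS_0$ the power series of $\psi_c(r^\alpha A)\varphi(x)$ converges uniformly in $(r,x)\in[0,T]\times\bR^d$. So we may sum under the integral signs. For a.e.\ $(t,x)$, almost surely,
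\begin{equation}\label{rep}
e^{-\mu t}Au(t,x)=\int_0^tQ(r,A)P(r,A)\bar f(t-r)(x)\,dr+\sum_k\int_0^tR(t-s,A)\bar g^k(s)(x)\,dw_s^k ,
\end{equation}
where $\bar f(s):=e^{-\mu s}f(s)$ and $\bar g(s):=e^{-\mu s}A^{c_0/2}g(s)$ are simple. Here we used $QP=e^{-\mu r}\lambda r^{\alpha-1}\psi_\alpha(\lambda r^\alpha)$. By linearity it suffices to treat the two terms separately.

\textbf{Step 2 ($f=0$).} Apply BDG in \eqref{rep} at each $(t,x)$. Then apply Theorem \ref{thm:LP} at each $\omega$, with Lemma \ref{lem:ker}:
$$
\|u\|_{2,\mu}^p\le C\,\bE\|\cT_R\bar g\|_{L_p((0,T)\times\bR^d)}^p\le C\|g\|_{c_0,\mu}^p .
$$

\textbf{Step 3 ($g=0$).} Let $h\in\cS_0$. The symbol of $Q(r,A)$ is even in $\xi$, so this operator can be moved onto $h$. The Cauchy--Schwarz inequality in $r$ and H\"older's inequality in $x$ give
$$
|(e^{-\mu t}Au(t),h)|=\Big|\int_0^t\big(P(r,A)\bar f(t-r),\,Q(r,A)h\big)\,dr\Big|\le\|\cT_P\bar f(t)\|_{L_p}\|G_0^Qh\|_{L_{p'}} .
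$$
By \eqref{sq} and Lemma \ref{lem:ker}, the last factor is at most $C\|h\|_{L_{p'}}$. Since $\cS_0$ is dense in $L_{p'}$, we get $\|e^{-\mu t}Au(t)\|_{L_p}\le C\|\cT_P\bar f(t)\|_{L_p}$. Theorem \ref{thm:LP} now yields $\|u\|_{2,\mu}\le C\|f\|_{0,\mu}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\textbf{Step 1 (linear equation).} Let $\delta:=\min\{\alpha,b-1/2\}>0$, and for $\mu\ge1$ put
$$
\|u\|_*:=\|u\|_{\gamma+2,\mu}+\mu^\delta\|u\|_{\gamma,\mu}.
$$
This is an equivalent norm on $\bH_p^{\phi,\gamma+2}(T)$. We claim that for $f\in\bH_p^{\phi,\gamma}(T)$ and $g\in\bH_p^{\phi,\gamma+c_0}(T,l_2)$, equation \eqref{lin} has a unique solution $u=S(f,g)\in\bH_p^{\phi,\gamma+2}(T)$, and
\begin{equation}\label{linest}
\|S(f,g)\|_*\le C_0\big(\|f\|_{\gamma,\mu}+\|g\|_{\gamma+c_0,\mu}\big),\qquad C_0=C_0(\alpha,\beta,\kappa,d,p).
\end{equation}
Applying $A^{\gamma/2}$ to the equation, we may assume $\gamma=0$.

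Simple data are dense, and each term of \eqref{lin} is continuous by \eqref{young}. Hence Theorem \ref{thm:apriori} gives, for all data, a solution satisfying \eqref{apriori}. The equation itself, with \eqref{young} and \eqref{apriori}, gives
$$
\|u\|_{0,\mu}\le\mu^{-\alpha}\big(\|f\|_{0,\mu}+\|u\|_{2,\mu}\big)+C\mu^{1/2-b}\|g\|_{0,\mu}\le C\mu^{-\delta}\big(\|f\|_{0,\mu}+\|g\|_{c_0,\mu}\big).
$$
This proves \eqref{linest}.

For uniqueness, let $u=-I^\alpha Au$ and $\varphi\in\cS_0$. Iterating, $(u,\varphi)=(-1)^nI^{n\alpha}(u,A^n\varphi)$. By Young's inequality and Lemma \ref{lem:mult}(iii),
$$
\|e^{-\mu t}(u,\varphi)\|_{L_p(\Omega\times[0,T])}\le(\Lambda\mu^{-\alpha})^n\|u\|_{0,\mu}\|\varphi\|_{L_{p'}} .
$$
Choose $\mu$ with $\mu^\alpha>\Lambda$ and let $n\to\infty$. Then $(u,\varphi)=0$ a.e.\ for every $\varphi\in\cS_0$, so $u=0$.

\textbf{Step 2 (non-linear equation).} We have $\phi(\Delta)u=u-Au$. By Lemma \ref{lem:int}(ii), Step 1 and Assumption \ref{asm}(i), the solutions of \eqref{main} in $\bH_p^{\phi,\gamma+2}(T)$ are exactly the fixed points of
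$$
\Phi(v):=S\big(v+f(v),\,g(v)\big).
$$
By \eqref{linest} and Assumption \ref{asm}(ii),
$$
\|\Phi(v)-\Phi(v')\|_*\le C_0\Big(2\varepsilon\|v-v'\|_{\gamma+2,\mu}+(2N(\varepsilon)+1)\|v-v'\|_{\gamma,\mu}\Big).
$$
Take $\varepsilon=1/(4C_0)$, and then $\mu\ge1$ with $\mu^\delta\ge2C_0(2N(\varepsilon)+1)$. The right-hand side is then at most $\frac12\|v-v'\|_*$. So $\Phi$ has exactly one fixed point $u$, and
$$
e^{-\mu T}\|u\|_{\gamma+2,0}\le\|u\|_*\le2\|\Phi(0)\|_*\le2C_0\big(\|f(0)\|_{\gamma,0}+\|g(0)\|_{\gamma+c_0,0}\big).
$$
This is \eqref{est} with $C=2C_0e^{\mu T}$. \qed

\appendix
\section{Auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
(i) For $n\ge1$ and $x\ge0$ we have $x^ne^{-x}\le n!\,(1-e^{-x})$. Differentiating the formula for $\phi$ therefore gives $\lambda^n|\phi^{(n)}(\lambda)|\le n!\,\phi(\lambda)$. By the chain rule, $|\xi|^{|\sigma|}|D^\sigma a(\xi)|\le C(\sigma)a(\xi)$. Using the chain rule once more,
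\begin{equation}\label{chain}
|\xi|^{|\sigma|}\big\|D^\sigma[F(a(\xi))]\big\|\le C(\sigma)\sum_{n\le|\sigma|}a(\xi)^n\|F^{(n)}(a(\xi))\| .
\end{equation}
Now apply Mihlin's theorem.

(ii) If $v\in L_{q'}$ annihilates $\cS_0$, then $\hat v$ is supported at the origin. So $v$ is a polynomial, and hence $v=0$. This proves density. Next, let $n\ge\nu$ be a non-negative integer. Since $a\le C(1+|\xi|^2)$, estimate \eqref{chain} and Leibniz's rule show that $a^\nu(1+|\xi|^2)^{-n}$ satisfies Mihlin's condition. Apply this multiplier to $(1-\Delta)^n\varphi$, where $\varphi\in\cS$.

(iii) Take $\chi\in C_c^\infty(\bR^d\setminus\{0\})$ equal to $1$ on the support of $\hat\varphi$. Then $A^n\varphi$ is obtained by convolving $\varphi$ $n$ times with $\cF^{-1}(a\chi)\in\cS$. So $\Lambda=\|\cF^{-1}(a\chi)\|_{L_1}$ works.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ML}]
Let the contour $\mathcal C$ run from $-\infty$ to $-1$ with $\arg\zeta=-\pi$, once around the unit circle, and back to $-\infty$ with $\arg\zeta=\pi$. Hankel's formula states that $1/\Gamma(c)=\frac1{2\pi i}\int_{\mathcal C}e^\zeta\zeta^{-c}d\zeta$ for all $c$. Summing a geometric series, we get for $0\le z<1$
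$$
\psi_c(z)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^\zeta\zeta^{\alpha-c}}{\zeta^\alpha+z}\,d\zeta .
$$
On $\mathcal C$ we have $|\zeta^\alpha|\ge1$ and $|\arg\zeta^\alpha|\le\alpha\pi<\pi$. Hence $|\zeta^\alpha+z|\ge\cos(\alpha\pi/2)(1+z)$ for all $z\ge0$. Both sides of the formula are thus analytic near $[0,\infty)$, and it holds for all $z\ge0$. Differentiating under the integral sign gives $|\psi_c^{(n)}(z)|\le C(1+z)^{-n-1}$.
\end{proof}

\end{document}
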